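\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\WP}{W_{\mathrm{pr}}}

\title[Ratios of primes and self-similar sets]{Approximation by ratios of primes and almost primes on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi:\N\to\R_+$ be non-increasing. Harman proved that, for Lebesgue almost every $x>0$, the inequality $|qx-p|<\psi(q)$ has finitely or infinitely many solutions in primes $p,q$ according as $\sum\psi(q)/(\log q)^2$ converges or diverges. We prove the convergence half of this theorem for every self-similar measure. We prove both halves under an average Fourier decay condition, which holds for the Cantor sets missing one digit in a large base. When primes are replaced by integers without small prime factors, we prove both halves for every self-similar measure, and we find the Hausdorff dimension of the corresponding subsets of a self-similar set near the critical exponent. In particular, almost every point of the middle-third Cantor set is approximable at Harman's rate by ratios of almost primes.
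\end{abstract}
\maketitle

\section{Introduction}

For a function $\psi:\N\to\R_+$, consider the inequality
\begin{equation}\label{basic}
|qx-p|<\psi(q),\qquad (p,q)\in\Z\times\N.
\end{equation}
Write $W(\psi)$ for the set of $x\in\R$ at which it has infinitely many solutions, and $\WP(\psi)$ for the set of $x>0$ at which it has infinitely many solutions with $p$ and $q$ both prime. Two classical theorems give the Lebesgue measure of these sets.

\begin{theorem*}[Khintchine, \cite{Khi}]
If $\psi$ is non-increasing, then $W(\psi)$ is null when $\sum\psi(q)$ converges, and has full measure otherwise.
\end{theorem*}

\begin{theorem*}[Harman, \cite{Har}]
If $\psi$ is non-increasing, then $\WP(\psi)$ is null when $\sum_{q\ge2}\psi(q)/(\log q)^2$ converges, and has full measure in $(0,\infty)$ otherwise.
\end{theorem*}

If only $q$ is required to be prime, the relevant series is $\sum\psi(q)/\log q$, by Duffin and Schaeffer \cite{DS}.

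Mahler \cite{Mah} asked how well the points of the middle-third Cantor set can be approximated by rationals. Kleinbock, Lindenstrauss, and Weiss \cite{KLW} asked whether Khintchine's theorem holds for fractal measures. After the work of Khalil and Luethi \cite{KL}, Yu \cite{Yu}, and Datta and Jana \cite{DJ} on special classes, B\'enard, He, and Zhang \cite{BHZ} proved it for all self-similar measures on $\R$. As for Hausdorff dimension, Bugeaud and Durand \cite{BD} conjectured a formula for the Cantor set and $\psi(q)=q^{-v}$. For self-similar sets with the open set condition and $v$ near $1$, Chen \cite{Chen} proved the predicted upper bound, together with a lower bound that tends to the full dimension as $v\downarrow1$. The exact value in this range is the subject of two papers by He and Liao \cite{HL1,HL2}.

Less is known when the fractions are restricted. Levesley, Salp, and Velani \cite{LSV} treat denominators that are powers of $3$ on the middle-third Cantor set, and Chow and Yu \cite{CY} treat powers of $2$. Wyatt \cite{Wy} proves a convergence theorem for polynomial denominators on missing-digit sets in large bases. Daviaud \cite{Dvd} studies approximation by rationals that lie inside the fractal and whose heights have boundedly many distinct prime factors. We address the following question.

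\begin{question*}
Does Harman's theorem remain true when Lebesgue measure is replaced by a self-similar measure?
\end{question*}

We know of no singular self-similar measure for which either half had been proved. Neither half follows from \cite{BHZ}, since both concern functions for which $W(\psi)$ has full measure. For instance, $\psi(q)=1/q$ lies on the convergence side of Harman's theorem.

Our conventions on self-similar measures are in \S\ref{S2.1}. No separation condition is assumed unless it is stated. The first result concerns primes.

\begin{theorem}\label{thm prime}
Let $\mu$ be a self-similar measure on $[0,\infty)$, and let $\psi$ be non-increasing.
\begin{enumerate}[\upshape(1)]
\item If $\sum_{q\ge2}\psi(q)/(\log q)^2<\infty$, then $\mu(\WP(\psi))=0$.
\item Suppose that, for some $\tau<1/10$ and $C>0$,
\begin{equation}\label{l1}
\int_{-T}^{T}|\widehat\mu(\xi)|\,d\xi\le CT^{\tau}\qquad\text{for all }T\ge1.
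\end{equation}
If $\sum_{q\ge2}\psi(q)/(\log q)^2=\infty$, then $\mu(\WP(\psi))=1$.
\end{enumerate}
\end{theorem}

The second result needs no Fourier condition, and primality is relaxed to the absence of small prime factors. Let $F\in\Z[X,Y]$ be a binary form of degree $k$ which is a product of $g\ge1$ pairwise non-proportional irreducible forms of positive degree. We call $F$ \emph{admissible} if no prime divides all of its values. The basic examples are $F=Y$, with $g=1$, and $F=XY$, with $g=2$. For $\theta>0$, put
$$S_\theta=\big\{(p,q)\in\Z\times\N:\ \gcd(p,q)=1\text{ and no prime }\ell<q^\theta\text{ divides }F(p,q)\big\}.$$
Let $W_\theta(\psi)$ be the set of $x$ at which \eqref{basic} has infinitely many solutions in $S_\theta$. When $\psi(q)=q^{-v}$, we write $W_\theta(v)$.

\begin{theorem}\label{thm sieve}
Let $\mu$ be a self-similar measure and $F$ an admissible form. There is $\theta_0>0$, depending on $\mu$ and $F$, such that for every non-increasing $\psi$,
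$$\mu(W_\theta(\psi))=\begin{cases}
0&\text{if }\sum_{q\ge2}\psi(q)/(\log q)^g<\infty\text{ and }\theta>0,\\
1&\text{if }\sum_{q\ge2}\psi(q)/(\log q)^g=\infty\text{ and }0<\theta\le\theta_0.
\end{cases}$$
\end{theorem}

The third result shows that sifting costs no Hausdorff dimension near $v=1$. What is new in it is the restriction to $S_\theta$.

\begin{theorem}\label{thm dim}
Let $K$ be the attractor of an iterated function system with the open set condition, and let $F$ be admissible. There are $\theta_1>0$ and $v_1>1$ such that
$$\dim_H(W_\theta(v)\cap K)=\dim_H(K)-1+\frac2{v+1}$$
whenever $0<\theta\le\theta_1$ and $1<v<v_1$.
\end{theorem}

We record two consequences.

\begin{corollary}\label{cor digits}
Let $b$ be a sufficiently large integer, and let $\mu$ be the law of $\sum_{j\ge1}d_jb^{-j}$, where the $d_j$ are independent and uniform on a set consisting of all but one of the digits $0,\dots,b-1$. Then both halves of Harman's theorem hold for $\mu$.
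\end{corollary}

\begin{proof}
We check \eqref{l1} by the usual argument, cf.\ \cite{May,Yu}. We have $|\widehat\mu(\xi)|=\prod_{j\ge1}M(\xi/b^j)$, where $M$ has period $1$ and
$$0\le M(y)\le\min\Big\{1,\ \frac{1+(2\operatorname{dist}(y,\Z))^{-1}}{b-1}\Big\}.$$
Hence $\sum_{i=0}^{b-1}M(y+i/b)\le C_0\log b$ for all $y$, with $C_0$ absolute. The factors with $j<n$ have period $b^{n-1}$ in $\xi$, so induction gives $\int_0^{b^n}\prod_{j\le n}M(\xi/b^j)\,d\xi\le(C_0\log b)^n$. Thus \eqref{l1} holds with $\tau=\log(C_0\log b)/\log b$, which is less than $1/10$ for large $b$.
\end{proof}

\begin{corollary}\label{cor almost}
For every self-similar measure $\mu$ there is an integer $L$ with the following property. If $\psi$ is non-increasing and $\sum_{q\ge2}\psi(q)/(\log q)^2=\infty$, then for $\mu$-almost every $x$ the inequality \eqref{basic} has infinitely many coprime solutions for which $pq$ has at most $L$ prime factors, counted with multiplicity.
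\end{corollary}

\begin{proof}
Apply Theorem \ref{thm sieve} with $F=XY$ and $\theta=\theta_0$. A solution has $|pq|=O(q^2)$, and each prime factor of $pq$ is at least $q^{\theta_0}$. For large $q$ there are therefore at most $2/\theta_0+1$ of them.
\end{proof}

The question is not answered in full. The middle-third Cantor measure does not satisfy \eqref{l1}, and for it we obtain the divergence half only with almost primes.

Near Harman's threshold, \eqref{basic} has many solutions in each dyadic range of $q$, so a second moment argument has to sieve pairs of fractions of comparable size. For this we show that the equidistribution theorem of \cite{BHZ} holds on all principal congruence covers, with a polynomial loss in the level (Theorem \ref{covers}). Its proof combines the theorem of \cite{BHZ} on the base with an $L^2$ estimate, as in the last phase of their argument and in \cite{Ven}. The use of a uniform spectral gap to run a sieve comes from \cite{BGS,NS}, and the use of \eqref{l1} to count rationals near a fractal comes from \cite{Yu}. For Theorem \ref{thm dim} we use the covering argument and the construction from nested branches in \cite{Chen}, which build on \cite{Yu,BV}.

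\subsection*{Overview}
Section \ref{S2} contains the equidistribution theorem, the resulting sieve estimate, and, in \S\ref{S2.4}, our asymptotic notation. The convergence statements are proved in \S\ref{S3}. The divergence half of Theorem \ref{thm sieve} is proved in \S\ref{S4}, and that of Theorem \ref{thm prime} in \S\ref{S5}. Theorem \ref{thm dim} is proved in \S\ref{S6}.

\section{Preliminaries}\label{S2}

\subsection{Self-similar measures and their branches}\label{S2.1}
An iterated function system (IFS) will mean a finite family of maps $f_i(x)=c_ix+b_i$, $i\in\I$, with $0<c_i<1$ and with no common fixed point. Its attractor is denoted by $K$. Given positive weights $\rho_i$ of sum $1$, the associated \emph{self-similar measure} is the probability measure on $K$ with $\mu=\sum_i\rho_i(f_i)_*\mu$. By \cite[Lemma 2.1]{BHZ}, there is $s_0>0$ such that
\begin{equation}\label{frostman}
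\mu(B(x,r))\lesssim r^{s_0}\qquad(x\in\R,\ r>0).
\end{equation}
In particular, $\mu$ has no atoms.

For a word $\alpha=i_1\cdots i_n$, put $f_\alpha=f_{i_1}\circ\dots\circ f_{i_n}$ and $\rho_\alpha=\rho_{i_1}\cdots\rho_{i_n}$, and write $f_\alpha(x)=c_\alpha x+b_\alpha$. The measure $\mu_\alpha=(f_\alpha)_*\mu$ is a \emph{branch} of $\mu$, and its support is $K_\alpha=f_\alpha(K)$. We write $\beta\prec\alpha$ if $\beta$ is a prefix of $\alpha$, allowing equality. For $0<r<1$, let $\I(r)$ be the set of words $\alpha$ with $c_\alpha\le r$ whose proper prefixes all have ratio greater than $r$. These words satisfy $c_\alpha\asymp r$. If $c_\beta>r$, then
\begin{equation}\label{decomp}
\mu_\beta=\sum_{\alpha\in\I(r),\ \beta\prec\alpha}\frac{\rho_\alpha}{\rho_\beta}\,\mu_\alpha .
\end{equation}

\begin{lemma}\label{zero-one}
Let $E\subset\R$ be a Borel set, $Z\subset\R$ a finite set, and $c>0$. If $\mu_\beta(E)\ge c$ for every word $\beta$ with $K_\beta\cap Z=\emptyset$, then $\mu(E)=1$.
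\end{lemma}

\begin{proof}
Let $i_1,i_2,\dots$ be independent letters with law $(\rho_i)$, and let $x$ be the point of $\bigcap_nK_{i_1\cdots i_n}$. Then $x$ has law $\mu$, and its conditional law given $i_1,\dots,i_n$ is $\mu_{i_1\cdots i_n}$. By martingale convergence, $\mu_{i_1\cdots i_n}(E)\to1_E(x)$ almost surely. Almost surely $x\notin Z$, so these numbers are eventually at least $c$.
\end{proof}

The \emph{open set condition} asks for a non-empty bounded open set $U$ whose images $f_i(U)$ are disjoint subsets of $U$. It is used only in \S\ref{S6}. Under this condition, $s=\dim_H(K)$ solves $\sum c_i^s=1$, and the following standard facts hold when $\rho_i=c_i^s$; see \cite[Chapter 9]{Fal}. Let $0<r<1$.
\begin{enumerate}[(O1)]
\item An interval of length $r$ meets $O(1)$ of the sets $K_\alpha$, $\alpha\in\I(r)$.
\item Each $K_\alpha$ can be covered by $O((1+c_\alpha/r)^s)$ intervals of length $r$.
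\item $\mu(B(x,r))\gtrsim r^s$ for $x\in K$.
\end{enumerate}

\subsection{Effective equidistribution on congruence covers}\label{S2.2}
Let $G=\SL_2(\R)$ and $\Gamma=\SL_2(\Z)$. Let $\Gamma(D)$ be the principal congruence subgroup of level $D$, so that $\Gamma/\Gamma(D)\cong\SL_2(\Z/D\Z)$ has at most $D^3$ elements. Put $X_D=G/\Gamma(D)$, with invariant probability measure $m_D$. For a smooth real function $\varphi$ on $X_D$, let $\mathcal S(\varphi)$ be the sum of the supremum norms of $\varphi$ and of its derivatives $\frac{d}{dt}\varphi(\exp(tY)\,\cdot)|_{t=0}$, where $Y$ runs through a fixed basis of the Lie algebra. Set
$$a(t)=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad h_\alpha=a(1/c_\alpha)u(b_\alpha).$$
From $a(t)u(x)=u(tx)a(t)$ we get $h_{i_1\cdots i_n}=h_{i_n}\cdots h_{i_1}$ and
\begin{equation}\label{cocycle}
a(t)u(f_\alpha(x))=a(tc_\alpha)u(x)h_\alpha .
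\end{equation}

For $h\in G$, let $\hgt(h)$ be the inverse square of the length of a shortest non-zero vector of $h\Z^2$. Then $\hgt(h)\gtrsim1$ and $\hgt(h'h)\le\|h'\|^2\hgt(h)$. The injectivity radius of $X_1$ at $h\Gamma$ is $\gtrsim\hgt(h)^{-1}$.

The matrices $h_i$ are upper triangular and expand the vector $(1,0)$. They are not simultaneously diagonalizable, because the $f_i$ have no common fixed point. These are the hypotheses of the random walk theorem of B\'enard, He, and Zhang, which takes the following form.

\begin{theorem}[{\cite[Theorem C]{BHZ}}]\label{BHZ}
There is $\kappa_0>0$ such that for all $n\ge1$, $h\in G$, and smooth $\varphi$ on $X_1$ with $\mathcal S(\varphi)<\infty$,
$$\sum_{\alpha\in\I^n}\rho_\alpha\varphi(h_\alpha h\Gamma)=\int\varphi\,dm_1+O\big(\hgt(h)\mathcal S(\varphi)e^{-\kappa_0n}\big).$$
\end{theorem}

In \cite{BHZ} this is proved for every lattice, with an exponent and a constant that depend on the lattice. We need to control that dependence, and we do so with Selberg's theorem \cite{Sel}. Together with the bounds for matrix coefficients in \cite{CHH} (see also \cite[\S9]{Ven}), it gives an absolute $\kappa_1>0$ such that
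\begin{equation}\label{mixing}
\Big|\int\varphi(u(x)y)\varphi(y)\,dm_D(y)\Big|\lesssim(1+|x|)^{-\kappa_1}\mathcal S(\varphi)^2
\end{equation}
for all $D$ and all smooth $\varphi$ on $X_D$ of mean zero. The implied constant is absolute.

\begin{theorem}\label{covers}
There is $\kappa\in(0,1)$, depending only on the IFS and the weights, such that for all $D\ge1$, $t\ge1$, $h\in G$, and smooth $\varphi$ on $X_D$ with $\mathcal S(\varphi)<\infty$,
$$\int\varphi\big(a(t)u(x)h\Gamma(D)\big)\,d\mu(x)=\int\varphi\,dm_D+O\big(D^2\hgt(h)\mathcal S(\varphi)t^{-\kappa}\big).$$
\end{theorem}

\begin{proof}
We may assume that $\int\varphi\,dm_D=0$, that $\mathcal S(\varphi)\le1$, and that $t$ is large. For $T\ge1$, put
$$\Phi_T(y)=\int\varphi(a(T)u(x)y)\,d\mu(x),\qquad y\in X_D.$$
Then $|\Phi_T|\le1$. Also $\mathcal S(\Phi_T)\lesssim T$, since $\|\mathrm{Ad}(a(T)u(x))\|\lesssim T$ for $x\in K$. Expanding the square and using \eqref{mixing}, we get
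$$\int\Phi_T^2\,dm_D\lesssim\iint(1+T|x-x'|)^{-\kappa_1}\,d\mu(x)\,d\mu(x')\lesssim T^{-\kappa_2},\qquad\kappa_2=\tfrac12\min\{s_0,\kappa_1\}.$$
In the last step we bounded the region $|x-x'|<T^{-1/2}$ by \eqref{frostman}.

Define a function on $X_1$ by $\Psi_T(h'\Gamma)=\sum_{\sigma\in\Gamma/\Gamma(D)}\Phi_T(h'\sigma\Gamma(D))^2$. It satisfies $\int\Psi_T\,dm_1\lesssim D^3T^{-\kappa_2}$ and $\mathcal S(\Psi_T)\lesssim D^3T$. All terms of the sum are non-negative, so Theorem \ref{BHZ} applied to $\Psi_T$ gives
\begin{equation}\label{square}
\sum_{\alpha\in\I^n}\rho_\alpha\Phi_T(h_\alpha h\Gamma(D))^2\lesssim D^3\hgt(h)\big(T^{-\kappa_2}+Te^{-\kappa_0n}\big).
\end{equation}

Let $\chi=-\sum\rho_i\log c_i$, $\kappa_3=\kappa_0/6$, and $n=\lfloor\log t/(\chi+2\kappa_3)\rfloor$. By \eqref{cocycle}, the integral to be estimated equals
$$\sum_{\alpha\in\I^n}\rho_\alpha\Phi_{tc_\alpha}(h_\alpha h\Gamma(D)).$$
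By Hoeffding's inequality, the words with $|\log c_\alpha+\chi n|>\kappa_3n$ have total weight $O(e^{-\kappa_4n})$ for some $\kappa_4>0$. For the other words, $T=tc_\alpha$ satisfies $e^{\kappa_3n}\le T\lesssim e^{3\kappa_3n}$. The ratio $c_\alpha$ depends only on how often each letter occurs in $\alpha$, so $T$ takes at most $(n+1)^{\#\I}$ values. We apply the Cauchy--Schwarz inequality, and then \eqref{square} for each of these values. This bounds the integral by
$$O\Big(e^{-\kappa_4n}+\big((n+1)^{\#\I}D^3\hgt(h)(e^{-\kappa_2\kappa_3n}+e^{-\kappa_0n/2})\big)^{1/2}\Big).$$
Since $n\asymp\log t$, the theorem follows.
\end{proof}

\subsection{Sifted rational points near \texorpdfstring{$K$}{K}}\label{S2.3}
Fix an admissible form $F$. We use the fundamental lemma of the sieve in the following form.

\begin{lemma}[{\cite[Lemma 6.3]{IK}}]\label{fundamental}
There is $A=A(k)\ge1$ with the following property. Let $z\ge2$, let $\mathcal L$ be a set of primes less than $z$, and suppose that
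\begin{equation}\label{densities}
0\le\nu_\ell\le\min\{2k/\ell,\ 1-1/(4k)\}\qquad(\ell\in\mathcal L).
\end{equation}
Let $(a_n)_{n\in\Z}$ be non-negative and summable, and let $I\ge0$. For each product $D$ of distinct primes of $\mathcal L$, including $D=1$, put $r_D=\sum_{D\mid n}a_n-I\prod_{\ell\mid D}\nu_\ell$. Then the sum $\Sigma$ of $a_n$ over the $n$ with no prime factor in $\mathcal L$ satisfies
$$\tfrac12I\prod_{\ell\in\mathcal L}(1-\nu_\ell)-\sum_{D<z^A}|r_D|\le\Sigma\le2I\prod_{\ell\in\mathcal L}(1-\nu_\ell)+\sum_{D<z^A}|r_D|.$$
\end{lemma}

We identify a pair $(p,q)$ with the column vector $\bv=(-p,q)^{\mathsf T}$ and write $F(\bv)=F(p,q)$. Thus
$$a(Q^2)u(x)\bv=\big(Q(qx-p),\ q/Q\big)^{\mathsf T}.$$
For a pair of vectors $\bv=(\bv_1,\bv_2)$, we put $F(\bv)=F(\bv_1)F(\bv_2)$ and let $G$ act diagonally.

\begin{proposition}\label{sieve}
Let $j\in\{1,2\}$, and let $\mathcal P$ be a $\Gamma$-invariant set of $j$-tuples of primitive vectors of $\Z^2$. Let $T\ge1$, and let $H:(\R^2)^j\to[0,1]$ be smooth and supported in the ball of radius $T$, with $|\nabla H|\le T$. Put
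$$I=\int_{X_1}\sum_{\bv\in\mathcal P}H(h\bv)\,dm_1(h\Gamma).$$
Let $z\ge2$, and let $\mathcal L$ be a set of primes less than $z$. Suppose that, for $\ell\in\mathcal L$, the proportion $\nu_\ell$ of $\sigma\in\SL_2(\mathbb F_\ell)$ with $F(\sigma\bv)\equiv0\pmod\ell$ is the same for all $\bv\in\mathcal P$ and satisfies \eqref{densities}. For a word $\alpha$ and $Q>0$ with $Q^2c_\alpha\ge1$, put
$$\Sigma=\int\sum_{\substack{\bv\in\mathcal P\\ \ell\nmid F(\bv)\ \forall\ell\in\mathcal L}}H\big(a(Q^2)u(x)\bv\big)\,d\mu_\alpha(x),\qquad
\mathcal E=z^{3A}T^6\hgt(h_\alpha)(Q^2c_\alpha)^{-\kappa}.$$
Then
$$\tfrac12I\prod_{\ell\in\mathcal L}(1-\nu_\ell)-O(\mathcal E)\le\Sigma\le2I\prod_{\ell\in\mathcal L}(1-\nu_\ell)+O(\mathcal E).$$
\end{proposition}

\begin{proof}
Let $D$ be a product of distinct primes of $\mathcal L$. The formula
$$\Theta_D(h\Gamma(D))=\sum_{\bv\in\mathcal P,\ D\mid F(\bv)}H(h\bv)$$
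defines a smooth function on $X_D$. Every unimodular lattice has $O(T^2)$ primitive vectors in the disc of radius $T$. Indeed, if there are more than two, order them by angle. Consecutive ones then span triangles of area at least $1/2$ with disjoint interiors. So the sum has $O(T^4)$ non-zero terms, each with derivatives $O(T^2)$, and $\mathcal S(\Theta_D)\lesssim T^6$.

Average $\Theta_D$ over a fibre of $X_D\to X_1$ and use $\Gamma/\Gamma(D)\cong\prod_{\ell\mid D}\SL_2(\mathbb F_\ell)$. This gives $\int\Theta_D\,dm_D=I\prod_{\ell\mid D}\nu_\ell$. By \eqref{cocycle} and Theorem \ref{covers} with $h=h_\alpha$,
$$\int\Theta_D\big(a(Q^2)u(x)\Gamma(D)\big)\,d\mu_\alpha(x)=I\prod_{\ell\mid D}\nu_\ell+O\big(D^2T^6\hgt(h_\alpha)(Q^2c_\alpha)^{-\kappa}\big).$$
Now apply Lemma \ref{fundamental} to $a_n=\int\sum_{\bv\in\mathcal P,\,F(\bv)=n}H(a(Q^2)u(x)\bv)\,d\mu_\alpha(x)$.
\end{proof}

Let $n_F(\ell)$ be the number of zeros of $F$ in $\mathbb P^1(\mathbb F_\ell)$. Admissibility gives $n_F(\ell)\le\min\{k,\ell\}$. The prime ideal theorem, applied to each factor of $F$, gives $\sum_{\ell<z}n_F(\ell)/\ell=g\log\log z+O(1)$. Hence
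\begin{equation}\label{mertens}
V(z):=\prod_{\ell<z}\Big(1-\frac{n_F(\ell)}{\ell+1}\Big)\asymp(\log z)^{-g}\qquad(z\ge2).
\end{equation}

Fix a smooth function $w:\R^2\to[0,1]$ which equals $1$ on $[-1,1]\times[1,2]$ and is supported in $(-2,2)\times(1/2,4)$. Put $w_\varepsilon(\xi_1,\xi_2)=w(\xi_1/\varepsilon,\xi_2)$, and define
$$N(x;Q,\varepsilon,z)=\sum_{\bv}w_\varepsilon\big(a(Q^2)u(x)\bv\big),$$
where $\bv$ runs over the primitive vectors for which $F(\bv)$ has no prime factor less than $z$. The term indexed by $(p,q)$
\begin{align}
&\text{equals $1$ if } Q\le q\le2Q\text{ and }|qx-p|\le\varepsilon/Q,\label{one}\\
&\text{vanishes unless } Q/2<q<4Q\text{ and }|qx-p|<2\varepsilon/Q.\label{support}
\end{align}

\begin{corollary}\label{first}
If $Q^2c_\alpha\ge1$, $\varepsilon>0$, and $z\ge2$, then
$$\varepsilon(\log z)^{-g}-O(\mathcal E)\lesssim\int N(x;Q,\varepsilon,z)\,d\mu_\alpha(x)\lesssim\varepsilon(\log z)^{-g}+\mathcal E,$$
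where $\mathcal E=z^{3A}\max\{\varepsilon,\varepsilon^{-1}\}^6\hgt(h_\alpha)(Q^2c_\alpha)^{-\kappa}$.
\end{corollary}

\begin{proof}
In Proposition \ref{sieve}, take $j=1$, all primitive vectors, $H=w_\varepsilon$, and $T\asymp\max\{\varepsilon,\varepsilon^{-1}\}$. The group $\SL_2(\mathbb F_\ell)$ is transitive on $\mathbb P^1(\mathbb F_\ell)$, so $\nu_\ell=n_F(\ell)/(\ell+1)\le\min\{k/\ell,\,k/(k+1)\}$. Siegel's formula gives $I=\zeta(2)^{-1}\varepsilon\int w$. Now use \eqref{mertens}.
\end{proof}

\subsection{Notations}\label{S2.4}
The expressions $U\lesssim U'$ and $U=O(U')$ mean $U\le CU'$ and $|U|\le CU'$, respectively, and $U\asymp U'$ means $U\lesssim U'\lesssim U$. The constant $C$ may depend on the IFS, the weights, $F$, $\theta$, and $v$. It does not depend on a word unless that word appears as a subscript. From now on,
$$\theta_0=\kappa/(6A).$$

\section{An upper bound for the measure of \texorpdfstring{$W_\theta(\psi)$}{W}}\label{S3}

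This section proves the two convergence statements.

\begin{proof}[Proof of Theorem \ref{thm sieve}, convergence case]
The set $W_\theta(\psi)$ grows as $\theta$ decreases, so we may assume $\theta\le\theta_0$. Put $\varepsilon_n=\max\{2^n\psi(2^n),n^{-2}\}$. Since $\psi$ is non-increasing, $\sum\varepsilon_nn^{-g}<\infty$. In particular, $\varepsilon_n\le n^g$ for large $n$.

If \eqref{basic} has a solution in $S_\theta$ with $2^n\le q<2^{n+1}$, then $N(x;2^n,\varepsilon_n,2^{\theta n})\ge1$ by \eqref{one}. For large $n$, Corollary \ref{first} with the empty word shows that the set of such $x$ has measure
$$\lesssim\varepsilon_nn^{-g}+n^{O(1)}2^{(\kappa/2-2\kappa)n}.$$
This is summable, and the Borel--Cantelli lemma gives $\mu(W_\theta(\psi))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm prime}(1)]
Take $F=XY$, and let $x\in\WP(\psi)\setminus\{1\}$. Along the prime solutions of \eqref{basic} we have $q\to\infty$ and $p/q\to x$. So eventually $p\ne q$ and $p\ge q^{1/2}$, which means that $(p,q)\in S_{1/2}$. Thus $\WP(\psi)\subset W_{1/2}(\psi)\cup\{1\}$, and this set is $\mu$-null.
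\end{proof}

\section{A lower bound for the measure of \texorpdfstring{$W_\theta(\psi)$}{W}}\label{S4}

In this section $0<\theta\le\theta_0$, the function $\psi$ is non-increasing, and $\sum\psi(q)/(\log q)^g=\infty$. Put
$$\varepsilon_n=\min\{2^{n-1}\psi(2^{n+2}),\,n^g\},\qquad e_n=\varepsilon_nn^{-g},\qquad z_n=2^{\theta(n+2)},$$
and let $\mathcal N=\{n:\varepsilon_n\ge n^{-2}\}$. By condensation, $\sum2^{n-1}\psi(2^{n+2})n^{-g}$ diverges. Truncating the terms at $1$ and discarding a summable family does not affect this, so $\sum_{n\in\mathcal N}e_n=\infty$. For $n\in\mathcal N$, let
$$N_n(x)=N(x;2^n,\varepsilon_n,z_n).$$
If $N_n(x)>0$, then by \eqref{support} the inequality \eqref{basic} has a solution in $S_\theta$ with $q>2^{n-1}$.

\begin{proposition}\label{second}
For every word $\beta$ there is $n(\beta)$ such that, for $n,n'\in\mathcal N$ with $n(\beta)\le n\le n'$,
$$\int N_n\,d\mu_\beta\asymp e_n\qquad\text{and}\qquad\int N_nN_{n'}\,d\mu_\beta\lesssim e_ne_{n'}+e_n1_{\{n'\le n+2\}}.$$
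The implied constants do not depend on $\beta$.
\end{proposition}

\begin{proof}
Write $Q=2^n$, $Q'=2^{n'}$, and $R=Q'/Q$. The first estimate follows from Corollary \ref{first}, because the error there is $O_\beta(Q^{-\kappa})$ while $e_n\ge n^{-g-2}$. We prove the second estimate in two parts, according to the size of $R$. All terms $o(1)$ tend to zero as $n\to\infty$, uniformly in $n'$.

\medskip
\noindent\textbf{Part I. Nearby scales: $R\le Q^{\kappa/16}$.}
Here $n'\le2n$. Put
$$H(\xi,\xi')=w_{\varepsilon_n}(\xi)\,w_{\varepsilon_{n'}}(a(R^2)\xi').$$
This function satisfies the hypotheses of Proposition \ref{sieve} with $T=Rn^{O(1)}$. The product $N_n(x)N_{n'}(x)$ is at most the sum of $H(a(Q^2)u(x)\bv)$ over the pairs $\bv=(\bv_1,\bv_2)$ of primitive vectors for which $F(\bv)$ has no prime factor less than $z_n$. We split this sum according to $\Delta=\det(\bv_1,\bv_2)$. Only $|\Delta|\le T^2$ can occur.

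If $\Delta=0$, then $\bv_1=\bv_2$, since both vectors have positive second coordinate. By \eqref{support} this requires $n'\le n+2$. These terms sum to at most $N_n(x)$, and so they contribute $O(e_n)$.

For $\Delta\ne0$, let $\mathcal P_\Delta$ be the set of pairs of primitive vectors with determinant $\Delta$. We sift by the primes in $\mathcal L_\Delta=\{\ell:2k<\ell<z_n,\ \ell\nmid\Delta\}$. Modulo such a prime, a pair in $\mathcal P_\Delta$ gives two distinct points of $\mathbb P^1(\mathbb F_\ell)$. The action of $\SL_2(\mathbb F_\ell)$ is doubly transitive, so
$$1-\nu_\ell=\Big(1-\frac{n_F(\ell)}{\ell+1}\Big)\Big(1-\frac{n_F(\ell)}{\ell}\Big)\le\Big(1-\frac{n_F(\ell)}{\ell+1}\Big)^2.$$
In particular $\nu_\ell\le\min\{2k/\ell,3/4\}$, and \eqref{densities} holds. Since $(1-y)^{-2}\le1+6y$ for $0\le y\le1/2$, the estimate \eqref{mertens} gives
$$\prod_{\ell\in\mathcal L_\Delta}(1-\nu_\ell)\lesssim n^{-2g}\,\mathfrak S(\Delta),\qquad\mathfrak S(\Delta)=\prod_{\ell\mid\Delta}\Big(1+\frac{6k}\ell\Big).$$
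Expanding the product as a sum over divisors, we have for every $M>0$
\begin{equation}\label{average}
\sum_{0<|\Delta|\le M}\mathfrak S(\Delta)\le2M\prod_\ell\Big(1+\frac{6k}{\ell^2}\Big)\lesssim M.
\end{equation}

Next we estimate the mean value $I_\Delta$ attached to $\mathcal P_\Delta$ and $H$, by the unfolding in \cite{Sch}. The group $\Gamma$ acts freely on $\mathcal P_\Delta$, with at most $|\Delta|$ orbits, and each orbit contains a pair $((1,0)^{\mathsf T},(i,\Delta)^{\mathsf T})$. Almost every $h\in G$ has columns $\xi$ and $\xi^*+y\xi$, where $\xi=(\xi_1,\xi_2)^{\mathsf T}$, $\xi^*=(-1/\xi_2,0)^{\mathsf T}$, and $y\in\R$. In these coordinates Haar measure is a constant multiple of $d\xi\,dy$, and $h(i,\Delta)^{\mathsf T}=\Delta\xi^*+(i+\Delta y)\xi$. Unfolding each orbit and substituting $t=i+\Delta y$, we obtain
$$I_\Delta\lesssim\int_{\R^2}\int_\R H(\xi,\ \Delta\xi^*+t\xi)\,dt\,d\xi .$$
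The integrand vanishes unless
$$\tfrac12<\xi_2<4,\qquad\tfrac R8<t<8R,\qquad|\xi_1|<2\varepsilon_n,\qquad|t\xi_1-\Delta/\xi_2|<2\varepsilon_{n'}/R.$$
For fixed $\xi_2$ and $t$, these conditions confine $\xi_1$ to an interval of length $O(\min\{\varepsilon_n,\varepsilon_{n'}/R^2\})$. They also bound $\Delta$. We find that
$$I_\Delta\lesssim\min\{\varepsilon_nR,\ \varepsilon_{n'}/R\},\qquad\text{and}\qquad I_\Delta=0\ \text{ unless }\ |\Delta|\lesssim\max\{\varepsilon_nR,\ \varepsilon_{n'}/R\}.$$
By \eqref{average}, $\sum_{\Delta\ne0}\mathfrak S(\Delta)I_\Delta\lesssim\varepsilon_n\varepsilon_{n'}$. Proposition \ref{sieve} now bounds the total contribution of $\Delta\ne0$ by
$$O\big(n^{-2g}\varepsilon_n\varepsilon_{n'}\big)+O_\beta\big(z_n^{3A}T^8Q^{-2\kappa}\big)=O(e_ne_{n'})+O_\beta\big(Q^{-\kappa+o(1)}\big).$$
The last term is at most $e_ne_{n'}$ once $n(\beta)$ is large enough.

\medskip
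\noindent\textbf{Part II. Distant scales: $R>Q^{\kappa/16}$.}
Here $n'\asymp\log R$, so any fixed power of $n'$ is $R^{o(1)}$. Put $r=Q^{-2}R^{-\kappa/4}$, and decompose $\mu_\beta$ by \eqref{decomp}. Let $\alpha\in\I(r)$.

At each point, $N_n$ has $n^{O(1)}$ non-zero terms, and each has derivative $O(Q^2/\varepsilon_n)$ in $x$. Since $K_\alpha$ has diameter $O(r)$, for large $n$ we get
\begin{equation}\label{oscillation}
\sup_{K_\alpha}N_n\le\int N_n\,d\mu_\alpha+R^{-\kappa/5}.
\end{equation}

Suppose that $N_n(x)>0$ at some point $x=f_\alpha(y)$ with $y\in K$. The lattice $a(Q^2)u(x)\Z^2$ then contains a primitive vector whose length $\lambda$ lies between $1/2$ and $n^{O(1)}$. Every lattice vector not proportional to it has length at least $1/\lambda$. Hence $\hgt(a(Q^2)u(x))\le n^{O(1)}$. By \eqref{cocycle}, $h_\alpha=u(-y)a(Q^2c_\alpha)^{-1}a(Q^2)u(x)$, and therefore
$$\hgt(h_\alpha)\le R^{\kappa/4+o(1)}.$$
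Let $z=\min\{z_{n'},R^{\kappa/(12A)}\}$. Then $\log z\asymp n'$ and $N_{n'}\le N(\,\cdot\,;Q',\varepsilon_{n'},z)$. Moreover $Q'^2c_\alpha\ge R$ for large $n$. Corollary \ref{first} gives
\begin{equation}\label{conditional}
\int N_{n'}\,d\mu_\alpha\lesssim e_{n'}+R^{\kappa/4+\kappa/4-\kappa+o(1)}\lesssim e_{n'}.
\end{equation}
The words $\alpha$ for which $N_n$ vanishes on $K_\alpha$ contribute nothing. Summing the product of \eqref{oscillation} and \eqref{conditional} over the others, with the weights in \eqref{decomp}, we conclude that
$$\int N_nN_{n'}\,d\mu_\beta\lesssim e_{n'}\Big(\int N_n\,d\mu_\beta+R^{-\kappa/5}\Big)\lesssim e_ne_{n'}.\qedhere$$
\end{proof}

The next lemma is stated for minorants of $N_n$, so that it can also be applied to primes.

\begin{lemma}\label{minorant}
For every $c>0$ there is $c'>0$ with the following property. Let $\beta$ be a word. Suppose that, for all large $n\in\mathcal N$, the Borel functions $N_n^*$ satisfy $0\le N_n^*\le N_n$ on $K_\beta$ and $\int N_n^*\,d\mu_\beta\ge ce_n$. Then
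$$\mu_\beta\{x:N_n^*(x)>0\text{ for infinitely many }n\in\mathcal N\}\ge c'.$$
\end{lemma}

\begin{proof}
Given a large $n_1$, choose a finite set $\mathcal N_1\subset\mathcal N\cap[n_1,\infty)$ with $M=\sum_{n\in\mathcal N_1}e_n\ge1$, and put $Y=\sum_{n\in\mathcal N_1}N_n^*$. Then $\int Y\,d\mu_\beta\ge cM$. Proposition \ref{second} gives $\int Y^2\,d\mu_\beta\lesssim M^2+M\lesssim M^2$. By the Cauchy--Schwarz inequality, $\mu_\beta\{Y>0\}\gtrsim c^2$. The same lower bound holds for $\bigcup_{n\ge n_1}\{N_n^*>0\}$, and we let $n_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sieve}, divergence case]
By Proposition \ref{second}, Lemma \ref{minorant} applies to $N_n^*=N_n$ with a constant $c$ independent of $\beta$. So $\mu_\beta(W_\theta(\psi))\ge c'$ for all $\beta$, and Lemma \ref{zero-one} gives $\mu(W_\theta(\psi))=1$.
\end{proof}

\section{A lower bound for the measure of \texorpdfstring{$\WP(\psi)$}{Wpr}}\label{S5}

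We now assume the hypotheses of Theorem \ref{thm prime}(2), and keep the notation of \S\ref{S4} with $F=XY$, $g=2$, and $\theta=\theta_0$. In this section $p$ and $q$ denote primes. The sieve has already supplied the second moment, and it remains to bound a first moment from below.

We use two classical results. The first is Huxley's theorem \cite{Hux}: for each fixed $\delta>0$,
\begin{equation}\label{huxley}
\sum_{y<p\le y+Y}\log p\sim Y\qquad\text{as }y\to\infty,\text{ uniformly for }y^{7/12+\delta}\le Y\le y.
\end{equation}
The second is the estimate of Vinogradov and Vaughan \cite[Chapter 25]{Dav}: if $c/d$ is a reduced fraction and $|t-c/d|\le d^{-2}$, then
\begin{equation}\label{vinogradov}
\Big|\sum_{p\le P}(\log p)e^{2\pi ipt}\Big|\lesssim\big(Pd^{-1/2}+P^{4/5}+P^{1/2}d^{1/2}\big)(\log P)^4.
\end{equation}

Let $Q$ be large, put $P=2(1+\max K)Q$, and consider the measure
$$\lambda=\sum_{Q\le q\le2Q}\ \sum_{p\le P}(\log p)\,\delta_{p/q}.$$
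Its total mass is $O(Q^2)$.

\begin{lemma}\label{fourier}
For $0<|\xi|\le Q^3$ we have $|\widehat\lambda(\xi)|\lesssim Q^2(\log Q)^4\min\{|\xi|,Q^{2/5}\}^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $|\xi|\ge2$. Put $Y=\min\{|\xi|/2,Q^{2/5}\}$. For each $q$, Dirichlet's theorem gives a reduced fraction $c/d$ with $1\le d\le P/Y$ and $|d\xi/q-c|\le Y/P$. If $d>Y$, then \eqref{vinogradov} with $t=\xi/q$ bounds the sum over $p$ by $O(QY^{-1/2}(\log Q)^4)$. This is acceptable after summing over $q$.

If $d\le Y$, then $|d\xi-cq|\le Y<|d\xi|$, so $c\ne0$. Hence $q$ divides a non-zero integer lying within $Y$ of one of the numbers $\xi,2\xi,\dots,\lfloor Y\rfloor\xi$. There are $O(Y^2)$ such integers. Each is less than $Q^4$ in absolute value, and so has at most three prime factors $q\ge Q$. These $q$ contribute $O(Y^2Q)$ in total, and $Y^2Q\le Q^2Y^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm prime}(2)]
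Fix a word $\beta$ with $K_\beta\cap\{0,1\}=\emptyset$. Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $[-1/2,1/2]$, and supported in $[-1,1]$. Write $\omega_r(x)=r^{-1}\omega(x/r)$. For $n\in\mathcal N$, put $Q=2^n$, $r=\varepsilon_n/(2Q^2)=Q^{-2+o(1)}$, and
$$N_n^*(x)=\sum_{Q\le q\le2Q}\ \sum_{p\le P}\omega\Big(\frac{x-p/q}{r}\Big).$$
Let $x\in K_\beta$ and let $n$ be large. A non-zero term has $|qx-p|\le\varepsilon_n/Q$. As $K_\beta$ is bounded away from $0$ and $1$, it also has $p\ne q$ and $p,q\ge z_n$. By \eqref{one}, $N_n^*\le N_n$ on $K_\beta$. Also, each non-zero term gives a solution of \eqref{basic} in primes. Finally,
\begin{equation}\label{prime first}
\int N_n^*\,d\mu_\beta\ge\frac r{\log P}\int\omega_r*\lambda\,d\mu_\beta .
\end{equation}

We compare the last integral with the one at scale $r_0=Q^{-2/5}$. Since $3/5>7/12$, the asymptotic \eqref{huxley} shows that, for large $n$ and all $x\in K_\beta$,
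\begin{equation}\label{coarse}
\omega_{r_0}*\lambda(x)\ge\frac1{r_0}\sum_{Q\le q\le2Q}\ \sum_{|p-qx|\le qr_0/2}\log p\ge\frac12\sum_{Q\le q\le2Q}q\gtrsim\frac{Q^2}{\log Q}.
\end{equation}
The function $\widehat\omega$ is Lipschitz and rapidly decreasing, and $r<r_0$. Therefore
$$|\widehat\omega(r\xi)-\widehat\omega(r_0\xi)|\lesssim\min\{1,r_0|\xi|\}\,(1+r|\xi|)^{-3}.$$
For $|\xi|\le Q^3$ we combine this with Lemma \ref{fourier}. For $|\xi|>Q^3$ we use $|\widehat\lambda|\lesssim Q^2$ and $1+r|\xi|\ge Q^{1/5}$. In both cases,
$$|\widehat\omega(r\xi)-\widehat\omega(r_0\xi)|\,|\widehat\lambda(\xi)|\lesssim Q^{9/5}(\log Q)^4(1+r|\xi|)^{-2}.$$
Since $|\widehat{\mu_\beta}(\xi)|=|\widehat\mu(c_\beta\xi)|$, a dyadic decomposition and \eqref{l1} give $\int|\widehat{\mu_\beta}(\xi)|(1+r|\xi|)^{-2}\,d\xi\lesssim_\beta r^{-\tau}$. By Fourier inversion,
$$\Big|\int(\omega_r-\omega_{r_0})*\lambda\,d\mu_\beta\Big|\lesssim_\beta Q^{9/5+2\tau+o(1)}.$$
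This is $o(Q^2/\log Q)$, because $\tau<1/10$. Now \eqref{prime first} and \eqref{coarse} give, for large $n$,
$$\int N_n^*\,d\mu_\beta\gtrsim\frac{rQ^2}{(\log Q)^2}\asymp e_n,$$
with a constant independent of $\beta$. By Lemma \ref{minorant}, $\mu_\beta(\WP(\psi))$ is bounded below by a positive constant independent of $\beta$. Lemma \ref{zero-one} with $Z=\{0,1\}$ completes the proof.
\end{proof}

\section{The Hausdorff dimension of \texorpdfstring{$W_\theta(v)\cap K$}{W cap K}}\label{S6}

This section proves Theorem \ref{thm dim}. Assume the open set condition, let $s=\dim_H(K)$, and let $\mu$ be the self-similar measure with weights $\rho_i=c_i^s$. Put
$$\theta_1=\frac{\kappa s}{6A},\qquad v_1=1+\frac{\kappa s}{14},\qquad s_v=s-\frac{v-1}{v+1},$$
and fix $0<\theta\le\theta_1$ and $1<v<v_1$. Then $s_v>0$, $v<2$, and $v(1-s)\le1$. The next proposition is one step of a Cantor construction.

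\begin{proposition}\label{step}
Let $0<s'<s_v$, and let $\beta$ be a word. For all large $Q$ there are a finite set $\mathcal G$ of pairwise incomparable proper extensions of $\beta$ and a probability vector $\pi$ on $\mathcal G$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item For each $\gamma\in\mathcal G$ there is $(p,q)\in S_\theta$ with $q>Q/2$ and $K_\gamma\subset B(p/q,q^{-1-v})$.
\item $\pi(\gamma)\le c_\gamma^{s'}$ for each $\gamma\in\mathcal G$.
\item If $\beta\prec\delta$ and $\delta$ is a prefix of a word of $\mathcal G$, then
$$\pi[\delta]:=\sum_{\gamma\in\mathcal G,\ \delta\prec\gamma}\pi(\gamma)\le\max\big\{2(c_\delta/c_\beta)^s,\ c_\delta^{s'}\big\}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put
$$\varepsilon=\frac{Q^{1-v}}{320},\qquad r=\frac{\varepsilon}{Q^2\max\{1,\operatorname{diam}K\}},\qquad r_1=Q^{s-2},\qquad N=N(\,\cdot\,;Q,\varepsilon,(4Q)^\theta).$$
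Then $r\asymp Q^{-1-v}$ and $\varepsilon\asymp r^{s-s_v}$. Also $r_1\le1/Q$, and $r_1\lesssim r^{1-s}$ because $v(1-s)\le1$.

\medskip
\noindent\textbf{Part I. Construction of $\mathcal G$ and $\pi$.}
Fix a smooth compactly supported $\varphi:X_1\to[0,1]$ with mean at least $3/4$. By \eqref{cocycle} and Theorem \ref{covers}, $\int\varphi(a(1/r_1)u(x)\Gamma)\,d\mu_\beta(x)\ge1/2$ for large $Q$. Call an extension $\alpha\in\I(r_1)$ of $\beta$ \emph{good} if this integrand is non-zero somewhere on $K_\alpha$. By \eqref{decomp},
\begin{equation}\label{good}
\sum_{\alpha\text{ good}}(c_\alpha/c_\beta)^s\ge\tfrac12 .
\end{equation}
For $x\in K_\alpha$, the identity \eqref{cocycle} shows that $a(1/r_1)u(x)h_\alpha^{-1}$ lies in a fixed compact set. Hence $\hgt(h_\alpha)\lesssim1$ for good $\alpha$. The error in Corollary \ref{first} is then
$$\mathcal E\lesssim Q^{\kappa s/2+6(v-1)-\kappa s}=o\big(\varepsilon(\log Q)^{-g}\big),$$
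since $7(v-1)<\kappa s/2$. So $\int N\,d\mu_\alpha\gtrsim\varepsilon(\log Q)^{-g}$.

By \eqref{support}, a fraction contributing to $N(x)$ belongs to $S_\theta$ and lies within $4\varepsilon/Q^2$ of $x$. Distinct fractions with denominators below $4Q$ are more than $(4Q)^{-2}$ apart. It follows that $N\le1$, and so $\mu_\alpha\{N>0\}\gtrsim\varepsilon(\log Q)^{-g}$.

For good $\alpha$, let $\mathcal G(\alpha)$ be the set of extensions $\gamma\in\I(r)$ of $\alpha$ for which $K_\gamma$ meets $\{N>0\}$. By \eqref{decomp},
$$\#\mathcal G(\alpha)\gtrsim\varepsilon(\log Q)^{-g}(c_\alpha/r)^s.$$
Let $\mathcal G$ be the union of these sets. Distribute a unit mass among the good words $\alpha$ in proportion to $c_\alpha^s$, and divide the mass of $\alpha$ equally among $\mathcal G(\alpha)$. This defines $\pi$. By \eqref{good}, the mass of $\alpha$ is at most $2(c_\alpha/c_\beta)^s$. Therefore
\begin{equation}\label{mass}
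\pi(\gamma)\lesssim_\beta(\log Q)^g\,r^s/\varepsilon\asymp(\log Q)^g\,r^{s_v}.
\end{equation}

\medskip
\noindent\textbf{Part II. Verification of (1)--(3).}
For $\gamma\in\mathcal G$, the set $K_\gamma$ has diameter at most $\varepsilon/Q^2$. It therefore lies within $5\varepsilon/Q^2$ of a fraction $p/q$ with $(p,q)\in S_\theta$ and $Q/2<q<4Q$. We attach this fraction to $\gamma$. Since $5\varepsilon/Q^2\le(4Q)^{-1-v}$, property (1) holds.

Let $\delta$ be as in (3). If $c_\delta>r_1$, then summing over the extensions of $\delta$ in $\I(r_1)$ gives $\pi[\delta]\le2(c_\delta/c_\beta)^s$.

Suppose instead that $c_\delta\le r_1$. The fractions attached to extensions of $\delta$ are $(4Q)^{-2}$-separated and lie within $Q^{-2}$ of $K_\delta$. By (O2) there are $O((1+c_\delta Q^2)^s)$ of them. By (O1), each is attached to $O(1)$ words. Now \eqref{mass} gives
$$\pi[\delta]\lesssim_\beta(\log Q)^g\big(r^{s_v}+c_\delta^sQ^{2s}r^{s_v}\big).$$
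We have $r\lesssim c_\delta$. Since $Q^2\asymp\varepsilon/r$, we also have
$$Q^{2s}r^{s_v}\asymp r^{-(1-s)(s-s_v)}\lesssim r_1^{-(s-s_v)}\le c_\delta^{s_v-s}.$$
Thus $\pi[\delta]\lesssim_\beta(\log Q)^gc_\delta^{s_v}$. As $c_\delta\le1/Q$, this is at most $c_\delta^{s'}$ for large $Q$. This proves (3), and the case $\delta=\gamma$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dim}]
The upper bound is contained in \cite[Theorem 1.1]{Chen} for $v$ near $1$, and we repeat the argument for our range of $v$. Let $Q$ be a power of $2$, and put $r=Q^{-1-v}$. Suppose that a reduced fraction $p/q$ with $Q\le q<2Q$ lies within $r$ of $K$. By \eqref{one} it contributes $1$ to $N(x;Q,4Q^{1-v},2)$ on the ball $B(p/q,2r)$, which has measure $\gtrsim r^s$ by (O3). By Corollary \ref{first}, the $\mu$-integral of this function is $O(Q^{1-v})$. So there are $O(r^{-s}Q^{1-v})=O(r^{-s_v})$ such fractions. Every point of $W_\theta(v)\cap K$ lies within $r$ of one of them for infinitely many $Q$. Hence $\dim_H(W_\theta(v)\cap K)\le s_v$.

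For the lower bound, fix $0<s'<s_v$. We construct generations of words and a probability measure $\mathfrak m$ on $\I^\N$, writing $\mathfrak m[\delta]$ for the mass of the cylinder of $\delta$. Generation $0$ consists of the empty word. Given a word $\beta$ of generation $j$, apply Proposition \ref{step} with some $Q\ge j$. Put the words $\gamma\in\mathcal G$ in generation $j+1$, and set $\mathfrak m[\gamma]=\mathfrak m[\beta]\pi(\gamma)$.

By (2), $\mathfrak m[\beta]\le c_\beta^{s'}$ in every generation. Any word $\delta$ of positive mass lies between a word $\beta$ of some generation and one of its successors. By (3) and $s'<s$,
$$\mathfrak m[\delta]\le c_\beta^{s'}\max\big\{2(c_\delta/c_\beta)^s,\ c_\delta^{s'}\big\}\le2c_\delta^{s'}.$$
Push $\mathfrak m$ forward to $K$ by the coding map. By (1), the resulting measure is supported on a compact subset of $W_\theta(v)\cap K$. By (O1), it gives mass $O(t^{s'})$ to every interval of length $t<1$. The mass distribution principle \cite[Chapter 4]{Fal} yields $\dim_H(W_\theta(v)\cap K)\ge s'$. Letting $s'\uparrow s_v$ finishes the proof.
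\end{proof}

\end{document}
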